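\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{thmtools,thm-restate}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\symdif}{\mathbin{\triangle}}
\DeclareMathOperator{\rk}{rk}

\title{Reversing a Pair of Matroid Bases by Small Exchanges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gabow conjectured in 1976 that every pair $(A,B)$ of matroid bases can be turned into $(B,A)$ by $r=|A\setminus B|$ symmetric exchanges.
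It is open even whether a sequence of any length exists, a case of White's conjecture that survives Larson's binary counterexample.
Oki and Schwarcz obtained such a sequence for matroids representable in characteristic zero.
We prove that every representable matroid, over any field, admits a reversal in which each step exchanges at most two elements on each side.
With such steps, their whole Grassmann--Pl\"ucker framework yields reconfiguration theorems in every characteristic.
For rational matrices, we show that polynomially many single exchanges suffice.

We then turn to arbitrary matroids.
We prove Gabow's conjecture up to a factor $O(\log r\log\log r)$ in the number of steps: there is a reversal with $\Omega(r/(\log r\log\log r))$ steps that moves no element twice, where the previous guarantee was about $\log r$ steps.
The same bound holds for the number of pairwise disjoint exchanges, and there it is optimal up to a factor $O((\log\log r)^3)$.
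Finally, every basis pair can be reversed in polynomial time by exchanges of size $O(\sqrt r\log r)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Two bases of a matroid can always trade elements.
By a theorem of Brualdi~\cite{brualdi}, for bases $A,B$ and $x\in A\setminus B$, some $y\in B\setminus A$ makes both $A-x+y$ and $B+x-y$ bases.
Far less is known about what can be reached by repeating this operation.

An \emph{exchange of size $k$} replaces a basis pair $(A,B)$ by a basis pair $(A-U+V,\,B+U-V)$, where $U\subseteq A\setminus B$, $V\subseteq B\setminus A$, and $|U|=|V|=k$.
An exchange of size one is called a \emph{symmetric exchange}.
A \emph{reversal} of $(A,B)$ is a sequence of exchanges that leads from $(A,B)$ to $(B,A)$.
A single exchange of size $|A\setminus B|$ is always a reversal.
The following conjecture asserts that it can be split as finely as possible.

\begin{conjecture}[Gabow~\cite{gabow}]\label{conj:gabow}
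Every basis pair $(A,B)$ of a matroid has a reversal consisting of $|A\setminus B|$ symmetric exchanges.
\end{conjecture}

Dropping the bound on the length gives a weaker statement, which is also a special case of a conjecture of White~\cite{white}.

\begin{conjecture}[{Reversal; see~\cite{white,kotlar}}]\label{conj:reversal}
Every basis pair of a matroid has a reversal consisting of symmetric exchanges.
\end{conjecture}

We do not settle either conjecture.
We prove Conjecture~\ref{conj:reversal} for all representable matroids with exchanges of size two in place of one, and we prove quantitative forms of both conjectures for all matroids.
Section~\ref{sec:related} reviews the background, and Section~\ref{sec:contributions} states the results.

\subsection{Related Work and Motivations}\label{sec:related}

\paragraph{The conjectures of Gabow and White.}
Conjecture~\ref{conj:gabow} is known for split matroids~\cite{split}, regular matroids~\cite{regular}, and several smaller classes.
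White~\cite{white} predicted that symmetric exchanges connect any two basis pairs with the same union and intersection.
Ercan~\cite{ercan} recently confirmed this for further classes, including matroids of rank at most eight and binary matroids with no $P_9$ or $P_9^*$ minor.
In general it is false: Larson~\cite{larson} found a binary counterexample of rank nine.
This makes positive characteristic a natural test for Conjecture~\ref{conj:reversal}.

\paragraph{Harmonic functions.}
The closest earlier work is that of Oki and Schwarcz~\cite{os}.
They weight each basis pair of a represented matroid by a product of two determinants.
These weights form a harmonic function, and harmonicity survives restriction to a connected component of the symmetric exchange graph.
From this they derive the following.

\begin{theorem}[{\cite[Theorem~1.8]{os}}]\label{thm:os}
Let $A$ and $B$ be bases of a matroid representable over $\F$, and let $X\subseteq A\setminus B$.
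If the characteristic of $\F$ is zero or exceeds $|X|$, then some basis pair $(A-X+Y,\,B+X-Y)$ can be reached from $(A,B)$ by symmetric exchanges.
\end{theorem}

The proof divides by $|X|!$, so over a fixed finite field it handles only sets of bounded size.
It also gives no useful bound on the length of the sequence, and Oki and Schwarcz ask whether polynomial length is possible.

\paragraph{Relaxations for all matroids.}
Write $r=|A\setminus B|$.
Conjecture~\ref{conj:gabow} asks for a reversal with $r$ nonempty steps that moves no element twice.
For general matroids, the best guarantee we are aware of is about $\log_2 r$ steps~\cite[Corollary~3.4]{os}.
The same corollary gives about $\log_2 r$ pairwise disjoint exchanges of $(A,B)$, whereas a base orderable matroid has $r$ of them.

\paragraph{Fair division.}
A reversal by small steps acts as a discrete intermediate value theorem.
Its consequences for additive weights are now known for all matroids by other methods, through the equitability theorem of Akrami, Liu, Raj, and V\'egh~\cite{alrv} and its weighted version by B\'erczi, Liu, Reis, and Tarnawski~\cite{blrt}.
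Beyond additive weights, reversal itself is the issue.
Shah and Verma~\cite{sv} characterize the matroids that guarantee two agents with Boolean valuations an EF1 allocation by the existence of a self-complementary component of the symmetric exchange graph.

\subsection{Our Contributions}\label{sec:contributions}

Our first main result removes the condition on the characteristic from Theorem~\ref{thm:os}, provided that exchanges of size two are allowed.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
Let $A$ and $B$ be bases of a matroid representable over an arbitrary field, and let $X\subseteq A\setminus B$.
Then some basis pair $(A-X+Y,\,B+X-Y)$ can be reached from $(A,B)$ by exchanges of size at most two.
In particular, $(A,B)$ has a reversal by exchanges of size at most two.
\end{restatable}

The proof replaces division by a dichotomy on a pair of matrices.
If two hyperplanes, one for each matrix, cover the ground set, then inclusion--exclusion reduces the required identity to smaller rank.
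If no two do, then exchanges of size two connect all common bases, and the identity is the Cauchy--Binet formula.

The same argument covers the general framework of Oki and Schwarcz, whose reconfiguration statement~\cite[Theorem~1.11]{os} was limited to characteristic zero.

\begin{restatable}{theorem}{framework}\label{thm:framework}
Let $A$ and $B$ be bases of a matroid representable over a field $\F$.
Let $c(U,V)\in\F$ be given for all $U\subseteq A\setminus B$ and $V\subseteq B\setminus A$ with $|U|=|V|$, and suppose that
\[
  \sum_{U\subseteq A\setminus B}c(U,\varphi(U))=1
\]
for every bijection $\varphi\colon A\setminus B\to B\setminus A$.
Then there is $(U,V)$ with $c(U,V)\ne0$ such that $(A-U+V,\,B+U-V)$ is a basis pair reachable from $(A,B)$ by exchanges of size at most two.
\end{restatable}

As an application of Theorem~\ref{thm:main}, two agents with arbitrary monotone valuations have an allocation that is envy-free up to two goods under every representable matroid constraint (Corollary~\ref{cor:ef2}).

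Over the rationals, we answer the length question of~\cite{os} for reversals, with a bound that is polynomial in the encoding length of the matrix.

\begin{restatable}{theorem}{lengththm}\label{thm:length}
Let $K$ be an integer matrix of full row rank whose maximal minors have absolute value at most $\Delta$.
Let $A$ and $B$ be bases of the matroid that $K$ represents over the rationals, and put $r=|A\setminus B|$.
Then $(A,B)$ has a reversal by at most $2r\lceil 2r+4\log_2\Delta\rceil$ symmetric exchanges.
\end{restatable}

The second group of results needs no representation.
The next theorem raises both logarithmic guarantees of~\cite{os} to almost linear ones.

\begin{restatable}{theorem}{chainthm}\label{thm:chain}
There is an absolute constant $C$ with the following property.
Let $A$ and $B$ be bases of a matroid with $r=|A\setminus B|\ge4$, and put $\ell=C\log r\log\log r$.
For each of the two conditions below, there are $k\ge r/(4\ell)$ and pairwise disjoint nonempty sets $U_1,\dots,U_k\subseteq A\setminus B$ and $V_1,\dots,V_k\subseteq B\setminus A$ with $|U_i|=|V_i|\le\ell$ that satisfy it.
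\begin{enumerate}[label={\upshape(\alph*)}]
\item For every $i$, both $A-U_i+V_i$ and $B+U_i-V_i$ are bases.
\item For every $i$, both $A-\bigcup_{j\le i}U_j+\bigcup_{j\le i}V_j$ and $B+\bigcup_{j\le i}U_j-\bigcup_{j\le i}V_j$ are bases.
\end{enumerate}
\end{restatable}

One more exchange, which may be large, completes the sequence in~(b) to a reversal that moves no element twice.
Thus the number of steps predicted by Gabow is attained up to a factor $O(\log r\log\log r)$.
In~(a), a nearly logarithmic loss is unavoidable.

\begin{restatable}{theorem}{tightthm}\label{thm:tight}
For every field $\F$ and infinitely many $r$, there are disjoint bases $A,B$ of a rank-$r$ matroid representable over $\F$ such that every family of pairwise disjoint nonempty exchanges of $(A,B)$ has $O(r(\log\log r)^2/\log r)$ members.
\end{restatable}

Our last theorem makes every step of a reversal small, in every matroid.

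\begin{restatable}{theorem}{generalthm}\label{thm:general}
Let $A$ and $B$ be bases of a matroid with $r=|A\setminus B|\ge1$.
Then $(A,B)$ has a reversal by $O(r^2)$ exchanges, each of size at most $2\lceil\sqrt r\log_2(2r)\rceil$.
Given an independence oracle, such a reversal can be found in polynomial time.
\end{restatable}

\subsection{Organization}

Section~\ref{sec:prelim} collects definitions and known results.
Section~\ref{sec:linear} proves Theorems~\ref{thm:main} and~\ref{thm:framework}, and Section~\ref{sec:length} proves Theorem~\ref{thm:length}.
Sections~\ref{sec:chain} and~\ref{sec:general} treat arbitrary matroids.
Section~\ref{sec:conclusion} lists open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

Logarithms have base two, and $\ones_S$ is the indicator function of a set $S$.
For a matrix $P$ with columns indexed by $E$, we write $p_e$ for column $e$ and $P[S]$ for the submatrix with column set $S$, taken in a fixed order of $E$.
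The rank function of a matroid is denoted by $\rk$.
Paths, cycles, and walks in digraphs are directed.

\subsection{Blocks and Exchange Digraphs}\label{sec:blocks}

Exchanges preserve $A\cap B$ and $A\cup B$.
In all proofs we therefore contract $A\cap B$ and delete the elements outside $A\cup B$, which preserves representability.
The ground set $E$ is then the disjoint union of $A$ and $B$, the rank is $r$, and $|E|=2r$.
We assume $r\ge1$, since otherwise there is nothing to prove.

A \emph{block} is a basis $S$ such that $E\setminus S$ is also a basis.
We identify it with the pair $(S,E\setminus S)$.
A set $Z\subseteq E$ is an \emph{exchange at $S$} if $S\symdif Z$ is a block; its size is $|Z|/2$.
Taking complements turns a sequence of exchanges from $S$ to $S'$ into one from $E\setminus S$ to $E\setminus S'$ with the same sizes.

The \emph{exchange digraph} $D(S)$ has vertex set $E$.
For $x\in S$ and $y\notin S$, it has the arc $x\to y$ if $S-x+y$ is a basis, and the arc $y\to x$ if $(E\setminus S)-y+x$ is a basis.
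We use three classical facts.

\begin{lemma}\label{lem:classical}
Let $S$ be a block and $Z\subseteq E$.
\begin{enumerate}[label={\upshape(\arabic*)}]
\item {\upshape(Brualdi~\cite{brualdi})} If $Z$ is an exchange at $S$, then $Z$ can be partitioned into vertex sets of cycles of $D(S)$.
\item {\upshape(Krogdahl~\cite{krogdahl})} Suppose that the arcs from $Z\cap S$ to $Z\setminus S$ contain a unique perfect matching of $Z$, and so do the arcs from $Z\setminus S$ to $Z\cap S$. Then $Z$ is an exchange at $S$.
\item {\upshape(Greene~\cite{greene})} If $|Z|>r$, then $Z$ contains a nonempty exchange at $S$.
\end{enumerate}
\end{lemma}

The next statement is a special case of the first main result of Oki and Schwarcz.

\begin{theorem}[{\cite[Theorem~1.6]{os}}]\label{thm:cover}
For every block $S$ and every $W\subseteq E$, there is an exchange $Z\supseteq W$ at $S$ of size at most $|W|$.
It can be found in polynomial time with an independence oracle.
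\end{theorem}

\subsection{Fractional Packings of Cycles}

A \emph{fractional packing} in a digraph assigns nonnegative weights to the cycles so that the total weight through each vertex is at most one.
Its value is the sum of all weights.

\begin{theorem}[Seymour~\cite{seymour}]\label{thm:seymour}
There is a constant $C_0$ such that the following holds for all $k\ge1$.
If every fractional packing in a digraph has value at most $k$, then some set of at most $C_0\,k\log(4k)\log\log(4k)$ vertices meets all its cycles.
\end{theorem}

\section{Reversal in Representable Matroids}\label{sec:linear}

We first prove a vanishing theorem for determinantal weights and then deduce the exchange properties from it.
Restricting these weights to a connected component is an idea of Oki and Schwarcz~\cite{os}.
The new point is that all the relevant sums vanish on a component, in any characteristic.

\subsection{Orthogonal Pairs}

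In this subsection and the next, $E$ is an arbitrary finite set.
An \emph{orthogonal pair of rank $m$} consists of matrices $P,Q\in\F^{m\times E}$ with $PQ^\top=0$.
The \emph{weight} of an $m$-set $S\subseteq E$ is
\[
  g(S)=\det P[S]\det Q[S],
\]
and $S$ is a \emph{common basis} if $g(S)\ne0$.
For $m\ge1$, the Cauchy--Binet formula gives
\begin{equation}\label{eq:cb}
  \sum_S g(S)=\det(PQ^\top)=0.
\end{equation}
Join two common bases $S,S'$ by an edge if $|S\setminus S'|\le2$.
We call the connected components of this graph the \emph{classes} of the pair.

\begin{lemma}\label{lem:contract}
Let $(P,Q)$ be an orthogonal pair of rank $m$, and let $I$ be a proper subset of a common basis.
There are an orthogonal pair of rank $m-|I|$ on $E\setminus I$, with weight function $g'$, and a scalar $\lambda\ne0$ such that $g(I\cup S)=\lambda g'(S)$ for all $(m-|I|)$-sets $S\subseteq E\setminus I$.
\end{lemma}

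\begin{proof}
Multiply $P$ and $Q$ on the left by invertible matrices so that, in both, the columns in $I$ are the first $|I|$ unit vectors.
This preserves orthogonality and multiplies $g$ by a nonzero constant.
Delete the first $|I|$ rows and the columns in $I$ to obtain $P'$ and $Q'$.
The remaining rows were zero on $I$, so $P'Q'^\top=0$.
Moreover, $\det P[I\cup S]=\pm\det P'[S]$ and $\det Q[I\cup S]=\pm\det Q'[S]$ with the same sign.
\end{proof}

\subsection{Vanishing on Each Class}

\begin{theorem}\label{thm:vanish}
Let $\cC$ be a class of an orthogonal pair of rank $m\ge1$ over any field.
For every $I\subseteq E$ with $|I|<m$,
\begin{equation}\label{eq:vanish}
  \sum_{S\in\cC:\ S\supseteq I}g(S)=0.
\end{equation}
\end{theorem}

\begin{proof}
We use induction on $m$.
First let $I\ne\emptyset$, which forces $m\ge2$.
If no common basis contains $I$, the sum is empty.
Otherwise take the pair of rank $m-|I|$ from Lemma~\ref{lem:contract}.
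Adjacent common bases of that pair remain adjacent after $I$ is added to both.
Hence $\{S\setminus I\mid S\in\cC,\ S\supseteq I\}$ is a union of its classes, and~\eqref{eq:vanish} follows from the induction hypothesis.

It remains to show that $\sum_{S\in\cC}g(S)=0$.
We distinguish two cases.

\medskip\noindent
\emph{Case 1: there are nonzero $a,b\in\F^m$ with $(a^\top p_e)(b^\top q_e)=0$ for all $e\in E$.}
Let $F=\{e\in E\mid a^\top p_e=0\}$, and let $S$ be a common basis.
If $S\subseteq F$, then $a^\top P[S]=0$.
If $S\cap F=\emptyset$, then $b^\top Q[S]=0$.
Both are impossible, so $0<|S\cap F|<m$.
The alternating sum over the subsets of a nonempty set is zero, and therefore
\[
  0=\sum_{S\in\cC}g(S)\sum_{I\subseteq S\cap F}(-1)^{|I|}
   =\sum_{S\in\cC}g(S)+\sum_{\substack{I\subseteq F\\0<|I|<m}}(-1)^{|I|}\sum_{S\in\cC:\ S\supseteq I}g(S).
\]
Each inner sum on the right vanishes by the first paragraph.

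\medskip\noindent
\emph{Case 2: there are no such $a$ and $b$.}
We show that $\cC$ contains all common bases, so that~\eqref{eq:cb} finishes the proof.

Let $T$ be an $(m-1)$-set whose columns are independent in both $P$ and $Q$.
Choose nonzero $a,b$ with $a^\top P[T]=0$ and $b^\top Q[T]=0$.
By assumption, some $f\in E$ has $a^\top p_f\ne0$ and $b^\top q_f\ne0$.
Thus $T$ extends to the common basis $T+f$.

Now let $S\ne S'$ be common bases, and take $e\in S'\setminus S$.
Since $p_e$ is not spanned by the columns of $P[S\cap S']$, there is $x\in S\setminus S'$ such that $P[S-x+e]$ is nonsingular.
Likewise, there is $y\in S\setminus S'$ such that $Q[S-y+e]$ is nonsingular.
If $x=y$, put $S''=S-x+e$.
Otherwise $S-x-y+e$ is independent in both matrices, and we extend it to a common basis $S''$.
In either case, $S''$ is adjacent to $S$ and contains $(S\cap S')+e$.
Repeating this step leads from $S$ to $S'$.
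\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:framework}}\label{sec:deduce}

We return to the setting of Section~\ref{sec:blocks}.
Let $P\in\F^{r\times E}$ represent the matroid, and let the rows of $Q$ form a basis of the kernel of $P$.
Then $(P,Q)$ is an orthogonal pair of rank $r$.
By the standard identity for complementary minors, there is $\lambda\ne0$ with
\begin{equation}\label{eq:dual}
  g(S)=\pm\lambda\det P[S]\det P[E\setminus S]
\end{equation}
for all $r$-sets $S$.
So the common bases are the blocks, and the class $\cC$ of $A$ consists of the blocks reachable from $A$ by exchanges of size at most two.
Let $f\colon\binom Er\to\F$ agree with $g$ on $\cC$ and be zero elsewhere.
Then $f(A)\ne0$, and Theorem~\ref{thm:vanish} gives
\begin{equation}\label{eq:null}
  \sum_{S\supseteq I}f(S)=0\qquad\text{whenever }|I|<r.
\end{equation}

\mainthm*

\begin{proof}
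By inclusion--exclusion and~\eqref{eq:null},
\[
  \sum_{S:\ S\cap A=A-X}f(S)
  =\sum_{J\subseteq X}(-1)^{|J|}\sum_{S\supseteq(A-X)\cup J}f(S)
  =(-1)^{|X|}f(A)\ne0.
\]
Hence some $S\in\cC$ has the form $A-X+Y$ with $Y\subseteq B$.
For $X=A$, this block is $B$.
\end{proof}

For the general framework we use the kernel intersection theorem for the Specht module of shape $(r,r)$.

\begin{theorem}[{James~\cite[Corollary~17.18]{james}}]\label{thm:james}
Let $|E|=2r$ and let $\F$ be any field.
Every function $f\colon\binom Er\to\F$ satisfying~\eqref{eq:null} is a linear combination of the functions
\[
  S\mapsto\prod_{i=1}^r\bigl(\ones_S(u_i)-\ones_S(v_i)\bigr),
\]
where $\{u_1,v_1\},\dots,\{u_r,v_r\}$ ranges over the partitions of $E$ into pairs.
\end{theorem}

\framework*

\begin{proof}
If a partition of $E$ into pairs has a pair $\{u,v\}\subseteq A$, then it also has a pair $\{u',v'\}\subseteq B$.
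The polynomial identity
\[
  (u-v)(u'-v')=(u-u')(v-v')-(u-v')(v-u')
\]
expresses its function through those of two partitions with fewer pairs inside $A$.
By Theorem~\ref{thm:james}, the function $f$ is thus a linear combination of the functions
\[
  \delta_\varphi(S)=\prod_{a\in A}\bigl(\ones_S(a)-\ones_S(\varphi(a))\bigr),
\]
where $\varphi\colon A\to B$ is a bijection.
The value $\delta_\varphi(A-U+V)$ equals $(-1)^{|U|}$ if $V=\varphi(U)$, and zero otherwise.
The hypothesis on $c$ therefore says that
\[
  h(A)=\sum_{(U,V)}(-1)^{|U|}c(U,V)\,h(A-U+V)
\]
holds for every $h=\delta_\varphi$.
By linearity it holds for $h=f$.
As $f(A)\ne0$, some $(U,V)$ has $c(U,V)\ne0$ and $A-U+V\in\cC$.
\end{proof}

\subsection{An Application to Fair Division}

Let two agents have monotone valuations $v_1,v_2\colon2^E\to\R$.
An allocation $(S_1,S_2)$ is \emph{EF2} if, for $\{i,j\}=\{1,2\}$, there is $R\subseteq S_j$ with $|R|\le2$ and $v_i(S_i)\ge v_i(S_j\setminus R)$.

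\begin{corollary}\label{cor:ef2}
If the ground set of a representable matroid can be partitioned into two bases, then any two agents with monotone valuations have an EF2 allocation into two bases.
\end{corollary}

\begin{proof}
Take a partition into bases $(A,B)$ with $v_1(A)\ge v_1(B)$, and a reversal from Theorem~\ref{thm:main}.
It contains consecutive pairs $(A',B')$ and $(A'',B'')$ with $v_1(A')\ge v_1(B')$ and $v_1(A'')\le v_1(B'')$.
Put $A^\circ=A'\cap A''$ and $B^\circ=B'\cap B''$.
If $v_1(A^\circ)\le v_1(B^\circ)$, then $v_1(A')\ge v_1(B')\ge v_1(A^\circ)$, and $A^\circ$ arises from $A'$ by removing at most two goods.
So agent~1 meets the EF2 condition with either part of $(A',B')$.
Otherwise the same holds for $(A'',B'')$ by symmetry.
Agent~2 now chooses a preferred part.
\end{proof}

\section{Reversals of Polynomial Length}\label{sec:length}

Over the reals, the weight function lies in the kernel of an operator with a spectral gap.
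We apply a cutoff argument in the style of Agmon's decay estimates~\cite{agmon}.
It shows that the squared weight of a ball in the exchange graph keeps doubling until the ball contains two complementary blocks.

The Johnson graph on $\binom Er$ joins $S$ and $S'$, written $S\sim S'$, if $|S\setminus S'|=1$.
For $|E|=2r$ it is $r^2$-regular, and its adjacency matrix $J$ has the eigenvalues $(r-j)^2-j$ for $j=0,\dots,r$.
Complementation acts on the $j$th eigenspace as $(-1)^j$; see~\cite[Chapter~6]{gm}.
Hence $L=rI+J$ has the eigenvalues $(r-j)(r-j+1)$.

\begin{lemma}\label{lem:gap}
If the support of $f\colon\binom Er\to\R$ contains no two complementary sets, then $\langle f,Lf\rangle\ge\|f\|^2$.
\end{lemma}

\begin{proof}
The function $f$ is orthogonal to its image under complementation.
So exactly half of $\|f\|^2$ lies in the eigenspaces with $r-j$ odd.
There $L$ has eigenvalues at least $2$, and its other eigenvalues are nonnegative.
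\end{proof}

\lengththm*

\begin{proof}
Define $g$ over $\R$ as in Section~\ref{sec:deduce}.
Contraction of $A\cap B$ scales the relevant minors of $K$ by a common factor, up to sign.
The minors of the two original bases are nonzero integers, so~\eqref{eq:dual} gives $|g(S)|\le\Delta^2|g(A)|$ for all $S$.
By Lemma~\ref{lem:contract} and~\eqref{eq:cb}, we have $\sum_{S\supseteq T}g(S)=0$ for every $(r-1)$-set $T$.
Summing over the $(r-1)$-subsets of a fixed $r$-set gives $Lg=0$.

For a block $S$, let $d(S)$ be the least number of symmetric exchanges leading from $A$ to $S$, possibly infinite.
Put $M(t)=\sum_{S:\,d(S)\le t}g(S)^2$.
Fix an integer $t\ge0$, and suppose that no two complementary blocks both satisfy $d\le t+r$.
We claim that
\begin{equation}\label{eq:double}
  M(t+r)\ge2M(t).
\end{equation}

Define $\chi(S)=\max\{0,\min\{1,(t+r-d(S))/r\}\}$ on blocks and $\chi=0$ on other sets.
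Lemma~\ref{lem:gap} applies to $f=\chi g$.
Together with $Lg=0$, it gives
\[
  M(t)\le\|f\|^2\le\langle f,Lf\rangle
  =-\frac12\sum_{S\sim S'}\bigl(\chi(S)-\chi(S')\bigr)^2g(S)g(S'),
\]
where the sum runs over ordered pairs.
In a nonzero term, $S$ and $S'$ are blocks with $d\le t+r$, and $|\chi(S)-\chi(S')|\le1/r$.
Use $|g(S)g(S')|\le\frac12(g(S)^2+g(S')^2)$ and the degree $r^2$.
The right-hand side is then at most $\frac12M(t+r)$, which proves~\eqref{eq:double}.

Let $i=\lceil2r+4\log\Delta\rceil$.
If no two complementary blocks both satisfy $d\le ir$, then~\eqref{eq:double} yields
\[
  2^ig(A)^2\le M(ir)\le\binom{2r}{r}\Delta^4g(A)^2<2^ig(A)^2,
\]
a contradiction.
So some block $S$ and its complement are both within $ir$ symmetric exchanges of $A$.
Complementing the path from $A$ to $E\setminus S$ gives a path from $B$ to $S$.
Hence $A$ and $B$ are at distance at most $2ir$.
\end{proof}

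\section{Long Chains of Exchanges in Arbitrary Matroids}\label{sec:chain}

\subsection{Proof of Theorem~\ref{thm:chain}}

Greene's theorem finds an exchange in every set of more than $r$ elements.
If the set is substantially larger, the exchange can be chosen small.

\begin{lemma}\label{lem:short}
Let $r\ge4$, let $S$ be a block, and let $F\subseteq E$ with $|F|\ge3r/2$.
Then $F$ contains a nonempty exchange at $S$ of size $O(\log r\log\log r)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:classical}(1) and~(3), every set of more than $r$ elements contains a cycle of $D(S)$.
So a set that meets all cycles of $D(S)[F]$ has at least $|F|-r\ge r/2$ elements.

Let a shortest cycle of $D(S)[F]$ have $s$ vertices, so that $2\le s\le2r$.
Every fractional packing in $D(S)[F]$ has value at most $2r/s$.
Theorem~\ref{thm:seymour} gives
\[
  \frac r2\le C_0\,\frac{2r}{s}\log(4r)\log\log(4r),
\]
and thus $s=O(\log r\log\log r)$.
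A shortest cycle has no chord, so its vertex set is an exchange by Lemma~\ref{lem:classical}(2).
\end{proof}

\chainthm*

\begin{proof}
Choose $C$ so that $\ell$ bounds the size in Lemma~\ref{lem:short}.
We select disjoint sets $Z_1,Z_2,\dots$ as long as at most $r/2$ elements have been used, each time applying the lemma to the set $F$ of unused elements.
For~(a) we apply it at the block $A$.
For~(b) we apply it at the current block $A\symdif(Z_1\cup\dots\cup Z_{i-1})$.
Each $Z_i$ has at most $2\ell$ elements, so more than $r/(4\ell)$ sets are selected.
Put $U_i=Z_i\cap A$ and $V_i=Z_i\cap B$.
\end{proof}

\subsection{Matroids with Few Disjoint Exchanges}

The construction starts from strong powers of a directed cycle.
Gadouleau and Riis~\cite{gr} used these digraphs to combine large girth with a fitting matrix of low rank.

\tightthm*

\begin{proof}
Let $h\ge3$, $t=\lceil h\ln h\rceil$, and $n=h^t$.
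Let $\Pi$ be the $h\times h$ cyclic shift matrix over $\F$, and put $N=(I-\Pi)^{\otimes t}$.
Its rows and columns are indexed by $(\Z/h\Z)^t$.
The diagonal entries of $N$ are $1$, and $N_{ij}\ne0$ only if $j-i\in\{0,1\}^t$.
Its rank is $s=(h-1)^t\le ne^{-t/h}\le n/h$.
Write $N=GH$ with $G\in\F^{n\times s}$ and $H\in\F^{s\times n}$.
Direct multiplication shows that
\[
  K=\begin{pmatrix}I-GH&G\\-H&I\end{pmatrix}
  \qquad\text{has inverse}\qquad
  K^{-1}=\begin{pmatrix}I&-G\\H&I-HG\end{pmatrix}.
\]

Take the matroid of $(I\ K)$, of rank $r=n+s$.
Let $A=\{a_i\}$ and $B=\{b_j\}$ be the columns of $I$ and $K$, respectively.
The digraph $D(A)$ has the arc $a_i\to b_j$ exactly when $K_{ij}\ne0$, and the arc $b_j\to a_i$ exactly when $(K^{-1})_{ji}\ne0$.
Call the last $s$ elements of each basis \emph{special}.
Among the other elements, the only arc leaving $b_j$ goes to $a_j$, and $a_i\to b_j$ requires $j-i$ to be a nonzero vector in $\{0,1\}^t$.
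Along a cycle without special elements, some coordinate therefore increases at least $h$ times.
Such a cycle contains at least $h$ elements of $A$.

By Lemma~\ref{lem:classical}(1), every nonempty exchange at $A$ contains a special element or at least $h$ nonspecial elements of $A$.
A disjoint family thus has at most $2s+n/h\le3r/h$ members.
Finally, $\log r=\Theta(h\log^2h)$, so $h=\Theta(\log r/(\log\log r)^2)$.
\end{proof}

\section{Reversal in Arbitrary Matroids}\label{sec:general}

To prove Theorem~\ref{thm:general}, we freeze a small set of elements so that the rest of the exchange digraph falls into parts of small diameter.
Within those parts, small exchanges can move toward any target.
If an exchange makes a diameter large, we freeze a few more elements and start again from the current block.
Restarting is harmless, because a reversal of any block reachable from $A$ gives a reversal of $A$.

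\subsection{Improving Exchanges and Small Separators}

The first lemma is a standard argument from weighted matroid intersection; see~\cite[Chapter~41]{schrijver}.

\begin{lemma}\label{lem:positive}
Let $S$ be a block and $\gamma\colon E\to\Z$.
Suppose that a closed walk in $D(S)$ has positive total $\gamma$-value, with vertices counted with multiplicity.
Then its vertex set contains an exchange $Z$ at $S$ with $\gamma(Z)>0$, and $Z$ can be found in polynomial time.
\end{lemma}

\begin{proof}
The walk decomposes into cycles, one of which has positive value.
Let $Z$ be its vertex set, and let $N_1,N_2$ be the two perfect matchings formed by its alternate arcs.
If each is the unique perfect matching of $Z$ in its direction, we are done by Lemma~\ref{lem:classical}(2).

Otherwise, let $N'\ne N_1$ be a perfect matching in the direction of $N_1$, say.
The multidigraph $N_1+N'+2N_2$ has indegree and outdegree two at every vertex of $Z$.
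An arc of $N'\setminus N_1$, together with a path in $N_1\cup N_2$, forms a cycle that misses a vertex of $Z$.
Extend this cycle to a decomposition of the multidigraph into cycles.
Their values sum to $2\gamma(Z)$, and at most one of them passes through all of $Z$.
Hence some cycle on a proper subset of $Z$ has positive value, and we repeat the argument with it.
\end{proof}

For the rest of the section, put
\[
  n=2r,\qquad \varepsilon=1/\sqrt r,\qquad h=\lceil(\log n)/\varepsilon\rceil.
\]
Since $\varepsilon\le1$, we have $(1+\varepsilon)^h\ge2^{\varepsilon h}\ge n$.
The second lemma is the usual ball-growing argument; compare~\cite{lr,seymour}.

\begin{lemma}\label{lem:separator}
Let $D$ be a digraph on at most $n$ vertices in which the distance from some $u$ to some $v$ exceeds $2h$.
Then its vertex set has a partition $(V_1,W',V_2)$ such that $V_1$ and $V_2$ are nonempty, no arc goes from $V_1$ to $V_2$, and $|W'|\le\varepsilon\min\{|V_1|,|V_2|\}$.
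\end{lemma}

\begin{proof}
Let $O_i$ be the set of vertices at distance at most $i$ from $u$.
Let $I_j$ be the set of vertices at distance at most $j$ to $v$.
Then $O_h\cap I_h=\emptyset$.
Since $(1+\varepsilon)^h\ge n$, there are $i,j<h$ with $|O_{i+1}|\le(1+\varepsilon)|O_i|$ and $|I_{j+1}|\le(1+\varepsilon)|I_j|$.

If $|O_i|\le|I_j|$, take $V_1=O_i$ and $W'=O_{i+1}\setminus O_i$.
The remaining set $V_2$ contains $I_j$, so the bound on $|W'|$ holds.
Otherwise take $V_2=I_j$ and $W'=I_{j+1}\setminus I_j$, and argue symmetrically.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}

A \emph{frame} for a block $S$ is a partition $(W;E_1,\dots,E_q)$ of $E$, with all $E_i$ nonempty, such that $D(S)$ has no arc from $E_i$ to $E_j$ for $i<j$, and
\begin{equation}\label{eq:budget}
  |W|+\varepsilon\sum_{i=1}^q|E_i|\log|E_i|\le\varepsilon n\log n.
\end{equation}
The partition $(\emptyset;E)$ is a frame for every block.

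\begin{lemma}\label{lem:frame}
Let $(W;E_1,\dots,E_q)$ be a frame for $S$.
\begin{enumerate}[label={\upshape(\arabic*)}]
\item If $Z\subseteq E_i$ is an exchange at $S$, then the same partition is a frame for $S\symdif Z$.
\item If $D(S)[E_i]$ has an ordered pair of vertices at distance more than $2h$, then $S$ has a frame with $q+1$ parts besides its first set.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix $a<q$, and put $F=E_1\cup\dots\cup E_a$ and $G=E_{a+1}\cup\dots\cup E_q$.
There is no arc from $F$ to $G$ exactly when, for both $R=S$ and $R=E\setminus S$, the set $R\setminus F$ spans $G$.
As $R$ is independent, this is equivalent to
\[
  \rk\bigl(G\cup(R\cap W)\bigr)=|R\cap G|+|R\cap W|.
\]
An exchange inside one part changes neither $R\cap W$ nor $|R\cap G|$, so the condition persists.

(2) Apply Lemma~\ref{lem:separator} to $D(S)[E_i]$.
Add $W'$ to $W$, and replace $E_i$ by $V_1,V_2$ in this order.
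The condition on arcs is preserved.
The smaller of $V_1$ and $V_2$ has at most $|E_i|/2$ elements.
Hence the sum in~\eqref{eq:budget} decreases by at least $\min\{|V_1|,|V_2|\}$, which pays for $W'$.
\end{proof}

\generalthm*

\begin{proof}
We maintain a current block and a frame for it, starting with $A$ and $(\emptyset;E)$.
The algorithm works in rounds.

At the start of a round, let $S$ be the current block and $(W;E_1,\dots,E_q)$ its frame.
Theorem~\ref{thm:cover} gives an exchange $Z_W\supseteq W$ at $S$ of size at most
\[
  |W|\le\varepsilon n\log n=2\sqrt r\log(2r)\le2h.
\]
The \emph{target} of the round is the block $S^*=E\setminus(S\symdif Z_W)$.
It agrees with $S$ on $W$, and it differs from $E\setminus S$ by the single exchange $Z_W$.

During the round, the current block $S'$ also agrees with $S$ on $W$.
Suppose that $S'\ne S^*$.
Then $Z^*=S'\symdif S^*$ is a nonempty exchange at $S'$ that avoids $W$.
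By Lemma~\ref{lem:classical}(1), it contains a cycle $\Gamma$ of $D(S')$.
The frame condition confines $\Gamma$ to a single part $E_i$.
If $D(S')[E_i]$ has an ordered pair at distance more than $2h$, we refine the frame by Lemma~\ref{lem:frame}(2) and start a new round from $S'$.

Otherwise, let $\gamma$ be $1$ on $Z^*$ and $-1$ elsewhere.
We find a closed walk in $E_i$ of positive value with fewer than $4h$ vertices.
If $\Gamma$ has at most $2h$ vertices, take $\Gamma$ itself.
If not, take a subpath of $\Gamma$ with $2h$ vertices and return to its start along a shortest path in $D(S')[E_i]$.
The return path has at most $2h-1$ internal vertices, so the total value is positive.

Lemma~\ref{lem:positive} now gives an exchange $Z\subseteq E_i$ of size less than $2h$ with $\gamma(Z)>0$.
We perform it.
The frame remains valid by Lemma~\ref{lem:frame}(1), and $|S'\symdif S^*|$ decreases by $\gamma(Z)$.

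A round thus performs at most $n$ exchanges.
Each new round increases $q$, so there are at most $n$ rounds.
The last round starts at some block $S$ and reaches its target $S^*$.
We obtain the reversal by concatenating four sequences:
the one from $A$ to $S$; the one from $S$ to $S^*$; the exchange $Z_W$ from $S^*$ to $E\setminus S$; and the complement of the first sequence, traversed backward from $E\setminus S$ to $B$.
There are $O(r^2)$ exchanges in total, each of size at most $2h=2\lceil\sqrt r\log(2r)\rceil$.
All operations run in polynomial time.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Conjectures~\ref{conj:gabow} and~\ref{conj:reversal} remain open.
Our results suggest the following intermediate questions.

\begin{enumerate}[label=\arabic*.]
\item Can the exchanges of size two in Theorem~\ref{thm:main} be avoided?
They enter only in Case~2 of Theorem~\ref{thm:vanish}.
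Proving that theorem for the components under symmetric exchanges would settle Conjecture~\ref{conj:reversal} for all representable matroids.

\item Does every matroid admit reversals by exchanges of bounded size?
Theorem~\ref{thm:general} gives size $O(\sqrt r\log r)$, and even a polylogarithmic bound is unknown.

\item Can Theorem~\ref{thm:chain}(b) be improved to $\Omega(r)$ steps?
By Theorem~\ref{thm:tight}, such a chain cannot in general consist of sets that are already exchanges of the initial pair.

\item Can the dependence on $\Delta$ be removed from Theorem~\ref{thm:length}?
Can the reversals in Theorems~\ref{thm:main} and~\ref{thm:length} be found in polynomial time?
\end{enumerate}

\end{document}
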